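\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\API}{{\mathsf{AP}_I}}
\newcommand{\APO}{{\mathsf{AP}_O}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\TRUE}{\mathsf{true}}
\newcommand{\FALSE}{\mathsf{false}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lacc}{L^{\mathit{acc}}}
\newcommand{\col}{\mathit{col}}
\newcommand{\EnfPre}{\Box\Diamond}
\newcommand{\OP}{\mathsf{OP}}

\begin{document}
\title{A Short Correctness Proof for\\ Fully Generalized Reactivity(1) Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Fully Generalized Reactivity(1) Synthesis}
\institute{}
\maketitle

\begin{abstract}
Fully generalized reactivity(1) synthesis, due to Ehlers and Khalimov, solves
a symbolic game with an LTL objective by evaluating a fixpoint formula. The
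formula is read off a pruned product of a chain of good-for-games co-B\"uchi
automata (COCOA). The original correctness proof goes through three successive
strategy constructions and a composition theorem for alternating automata.
This paper replaces all four steps by one lemma about a single run of the
product. The lemma gives a rule for choosing successors that consults one
good-for-games strategy per step and is the same for both players. With it,
one simulation argument proves both directions of the theorem. The proof
covers the optimized product, with its pruning and state jumps, and applies
unchanged to the naive and reduced products.
\end{abstract}

\section{Introduction}

Reactive synthesis asks for a system that satisfies a temporal specification
whatever its environment does. For linear temporal logic (LTL), the problem
takes doubly exponential time~\cite{PR89}. Generalized Reactivity(1)
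synthesis~\cite{PPS06}, or GR(1), avoids this cost by keeping the safety part
of the specification as a symbolic game graph and by restricting the liveness
part so that a small fixpoint formula solves the game.

Ehlers and Khalimov~\cite{EK24} lifted the restriction on the liveness part.
They represent it as a chain of good-for-games co-B\"uchi automata
(COCOA,~\cite{ES22}), each in the canonical form of Abu Radi and
Kupferman~\cite{AK22}. They form the product of the chain, prune its states,
add transitions that speed up the evaluation, and turn the result into a
fixpoint formula. Their main theorem says that this formula determines the
winner of the game.

Their proof has four steps. An induction over the chain builds strategies for
the individual automata that jointly respect the pruning
\cite[Lemma~2]{EK24}. These are extended to strategies that recover from wrong
choices \cite[Lemma~3]{EK24}. The latter are assembled into an acceptor and a
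rejector strategy, to show that the product is a good-for-games alternating
automaton \cite[Lemma~4]{EK24}. Finally, a theorem of Boker and
Lehtinen~\cite{BL19} composes this automaton with the game. We know of no
other proof. Related results have since been obtained for rerailing
automata~\cite{Ehl25}, which can be used for realizability checking, and for
consistent layered automata~\cite{CLW26}, which are good-for-games. Both
models are defined through a semantic condition, which one would have to
verify for the pruned product before applying these general results.

This paper gives a direct proof. It consists of Lemma~\ref{lem:guided} and the
proof of Theorem~\ref{thm:main}. Like the original, it starts from the shape
of canonical co-B\"uchi automata and from the textbook reading of a fixpoint
formula as a game. It uses no other results.

Our observation is that the automata of the chain need not be steered jointly.
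A step of color $c$ means that level $c+1$ is the first to take a rejecting
transition. We correct this level alone, relative to the states in which the
lower levels \emph{happen to be}. If $c$ is the least color that recurs, then
the lower levels eventually stop rejecting without our help, and the higher
levels do not matter. Hence no induction over the chain is needed. The
correction itself combines two ideas of~\cite{EK24}: a rejecting transition is
an opportunity to rejoin the run of a good-for-games strategy, and a state can
be replaced by one that survives on more words. Transferring a winning
strategy by simulating automaton choices is the usual argument for
good-for-games automata~\cite{HP06,BL19}.

\section{Preliminaries}

\subsection*{Automata and languages}

For a word $w=x_1x_2\ldots\in\Sigma^\omega$, let $w_{\le t}=x_1\ldots x_t$ and
$w_{>t}=x_{t+1}x_{t+2}\ldots$. For $p\in\Sigma^*$ and
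$L\subseteq\Sigma^\omega$, let $p^{-1}L=\{w\mid pw\in L\}$. The
\emph{dominating color} of an infinite sequence over $\{0,\ldots,n\}$ is the
least number that occurs in it infinitely often.

A \emph{co-B\"uchi automaton} has finitely many states, one of them initial,
and each of its transitions is marked \emph{accepting} or \emph{rejecting}.
The set $\delta(s,x)$ of successors of a state $s$ on a letter $x$ is never
empty. A run is accepting if it takes finitely many rejecting transitions. We
write $L(s)$ for the set of words with an accepting run from $s$, and
$\Lacc(s)\subseteq L(s)$ for the set of words with a run from $s$ that takes
no rejecting transition at all. For states of several automata, let
$\Lacc(s^1,\ldots,s^k)=\bigcap_{l\le k}\Lacc(s^l)$, which is $\Sigma^\omega$
for $k=0$.

An automaton is \emph{good-for-games} (GFG) if there is a map $f$ from finite
words to states such that, for every $w$, the sequence
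$f(w_{\le0})f(w_{\le1})\ldots$ is a run on $w$ from the initial state, and
this run is accepting if the automaton accepts $w$. We fix such an $f$ and,
following~\cite{EK24}, call this run the \emph{golden run}.

\subsection*{Games with LTL objectives}

A \emph{game} $G=(\API,\APO,V,v_0,\delta_G,\Phi)$ consists of input and output
propositions, a finite set $V$ of vertices, an initial vertex $v_0$, a partial
function $\delta_G:V\times2^\API\times2^\APO\rightharpoonup V$, and an LTL
formula $\Phi$. Let $\Sigma=2^{\API\cup\APO}$. In a round from $v$, the
environment picks $i\in2^\API$ and then the system picks $o\in2^\APO$. If
$\delta_G(v,i,o)$ is undefined, the environment wins. Otherwise the round
produces the letter $i\cup o$, and the play continues from $\delta_G(v,i,o)$.
An infinite play is won by the system if its word satisfies $\Phi$, and by the
environment otherwise. A player \emph{wins} $G$ if it has a strategy that wins
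all plays from $v_0$. At most one player does.

\subsection*{Reading fixpoint formulas as games}

Let $U$ be a finite set. For each $u\in U$, let $\varphi_u$ be a formula built
with $\land$ and $\lor$ from $\TRUE$, $\FALSE$, and atoms $[u'\in X^c]$, where
$u'\in U$ and $0\le c\le n$. Define
\[
  W=\nu X^0.\,\mu X^1\ldots\sigma X^n.\ \{u\in U\mid\varphi_u\text{ holds}\},
\]
where the variables range over subsets of $U$, and greatest ($\nu$) and least
($\mu$) fixpoints alternate.

In a round of the \emph{evaluation game} from $u$, the players descend through
$\varphi_u$, the system choosing disjuncts and the environment choosing
conjuncts. At $\TRUE$ the system wins, and at $\FALSE$ the environment wins.
At an atom $[u'\in X^c]$, the round ends with \emph{color} $c$ and the next
round starts from $u'$. The system \emph{owns} the even colors and the
environment owns the odd ones. An infinite play is won by the owner of its
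dominating color.

\begin{fact}[\cite{EJ91,AN01}]\label{fact:fixpoint}
The system has a winning strategy in the evaluation game from every $u\in W$,
and the environment has one from every $u\notin W$.
\end{fact}

This is the usual fixpoint solution of parity games, on which~\cite{EK24} also
builds. For completeness, the appendix recalls its proof.

\section{Chains of co-B\"uchi Automata and Their Product}

This section recalls the objects that the theorem speaks about and then proves
our lemma. All definitions before the last subsection are
from~\cite{ES22,EK24}.

\begin{definition}
A \emph{COCOA} for $\Phi$ is a sequence $\A^1,\ldots,\A^n$ of canonical GFG
co-B\"uchi automata with languages $L_1\supseteq\ldots\supseteq L_n$ such that
a word satisfies $\Phi$ exactly if its natural color is even. The
\emph{natural color} of $w$ is the largest $l$ with $w\in L_l$, or $0$ if
there is none.
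\end{definition}

Here, ``canonical'' refers to the normal form of Abu Radi and Kupferman. We
need only the shape of its transitions.

\begin{fact}[{\cite[Thm.~4.7]{AK22}}]\label{fact:canonical}
For every state $s$ of a canonical GFG co-B\"uchi automaton and every letter
$x$:
\begin{description}
\item[\textup{(C1)}] every $s'\in\delta(s,x)$ has $L(s')=x^{-1}L(s)$;
\item[\textup{(C2)}] either $s$ has a single transition on $x$, which is
  accepting, or all its transitions on $x$ are rejecting and $\delta(s,x)$
  contains every state with language $x^{-1}L(s)$.
\end{description}
\end{fact}

In the first case of (C2), we call $s$ \emph{safe on} $x$. From now on, fix a
COCOA for $\Phi$. The automaton $\A^l$ on \emph{level} $l$ has states $Q^l$,
initial state $q^l_0$, successor function $\delta^l$, and GFG strategy $f^l$.

\subsection*{The optimized product}

\paragraph{Restrictions.}
Given states $r^1,\ldots,r^{l-1}$ of the lower levels, say that $s'\in Q^l$
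\emph{covers} $s\in Q^l$ if
\[
  \Lacc(r^1,\ldots,r^{l-1},s)\subseteq\Lacc(r^1,\ldots,r^{l-1},s').
\]
The \emph{restriction} $g^l(q^l,x,r^1,\ldots,r^{l-1})$ keeps one state from
each maximal class of this preorder on $\delta^l(q^l,x)$. Thus every successor
of $q^l$ is covered by one that is kept.\footnote{In~\cite{EK24}, the
restriction is described as a maximal set of pairwise incomparable successors.
Ours is the meaning used in the proof of Lemma~2 and in the example there. The
last remark of Section~\ref{sec:games} shows that the theorem fails if
``maximal'' only means that no state can be added.}
A tuple $r\in Q^1\times\ldots\times Q^n$ is a \emph{restricted successor} of a
tuple $q$ on $x$ if $r^l\in g^l(q^l,x,r^1,\ldots,r^{l-1})$ for all $l$.
Restrictions are nonempty, so such a tuple can be built level by level.

\paragraph{States and transitions.}
The state set $Q$ of the \emph{optimized product} consists of the tuples
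reachable from $q_0=(q^1_0,\ldots,q^n_0)$ through restricted successors. For
$q\in Q$ and $x\in\Sigma$, the color $\col(q,x)$ is the largest
$c\in\{0,\ldots,n\}$ such that $q^1,\ldots,q^c$ are all safe on $x$. With this
$c$, the successors of $q$ on $x$ are
\begin{equation}\label{eq:delta}
\begin{aligned}
  \Delta(q,x)=\{r\in Q\mid{}& r^l\in\delta^l(q^l,x)\text{ for }l\le c,
     \text{ and}\\
  & L(r^l)=x^{-1}L(q^l)\text{ for }l>c\}.
\end{aligned}
\end{equation}
By (C1), this set contains all restricted successors of $q$ on $x$. The
branching is universal if $c$ is even and existential if $c$ is odd.

\paragraph{Example.}
We use the running example of~\cite{EK24}, the formula
$\GF e\to(\GF a\land\GF b)$. The automaton $\A^1$ has states $a_1$ and $b_1$,
with accepting self-loops on $\bar a$ and $\bar b$, respectively. The
automaton $\A^2$ has states $a_2$ and $b_2$, with accepting self-loops on
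$\bar a\bar e$ and $\bar b\bar e$. On any other letter, a state has rejecting
transitions to both states of its automaton. Let $q_0=(a_1,a_2)$. Given $a_1$,
the state $a_2$ strictly covers $b_2$, and given $b_1$, the state $b_2$
strictly covers $a_2$. The product has the two states $(a_1,a_2)$ and
$(b_1,b_2)$.

\subsection*{Guiding one level at a time}

A \emph{run} of the product on $w=x_1x_2\ldots$ is a sequence $q_0q_1\ldots$
with $q_t\in\Delta(q_{t-1},x_t)$ for all $t\ge1$. Its \emph{step} $t$ leads
from $q_{t-1}$ to $q_t$ and has color $\col(q_{t-1},x_t)$. Let
$h^l_t=f^l(w_{\le t})$ be the state of the golden run of $\A^l$ at time $t$.
By (C1), Equation~\ref{eq:delta}, and induction on $t$,
\begin{equation}\label{eq:residual}
  L(q^l_t)=(w_{\le t})^{-1}L_l=L(h^l_t).
\end{equation}
A step has color at least $k$ exactly if the first $k$ levels have accepting
transitions on its letter. These transitions are unique by (C2), and the step
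has to follow them. Therefore, for $0\le k\le n$,
\begin{equation}\label{eq:safe}
  \text{all steps after $t$ have color}\ge k
  \quad\Longleftrightarrow\quad
  w_{>t}\in\Lacc(q^1_t,\ldots,q^k_t).
\end{equation}

Call a step $t$ of color $c$ \emph{guided} if $c=n$ or the new state on level
$c+1$ covers the golden one:
\begin{equation}\label{eq:guided}
  \Lacc(q^1_t,\ldots,q^c_t,h^{c+1}_t)\subseteq
  \Lacc(q^1_t,\ldots,q^c_t,q^{c+1}_t).
\end{equation}
This condition does not depend on the letters after $x_t$.

\begin{lemma}\label{lem:guided}
\textup{(a)} Every finite run of the product can be extended, on every letter,
by a guided step.
\textup{(b)} If a run on $w$ has dominating color $c$, and infinitely many of
its steps of color $c$ are guided, then $c$ is the natural color of $w$.
\end{lemma}

\begin{proof}
(a) Let the run end in $q_{t-1}$, let $x_t$ be the letter, and let
$c=\col(q_{t-1},x_t)$. We build a restricted successor $q_t$ level by level.
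All choices are arbitrary, except on level $c+1$ when $c<n$. The state
$q^{c+1}_{t-1}$ is not safe on $x_t$, and
$L(h^{c+1}_t)=x_t^{-1}L(q^{c+1}_{t-1})$ by~\eqref{eq:residual}. By (C2),
$h^{c+1}_t$ is a successor of $q^{c+1}_{t-1}$ on $x_t$. Hence the restriction
for $q^1_t,\ldots,q^c_t$ keeps a state that covers $h^{c+1}_t$, and we take it
as $q^{c+1}_t$.

(b) By~\eqref{eq:safe}, we have $w_{>t}\in\Lacc(q^1_t,\ldots,q^c_t)$ for all
large $t$. By~\eqref{eq:residual}, the word $w$ then belongs to
$L_1,\ldots,L_c$. Suppose that $c<n$ and $w\in L_{c+1}$. The golden run of
$\A^{c+1}$ is accepting, so also $w_{>t}\in\Lacc(h^{c+1}_t)$ for all large
$t$. Take a guided step $t$ of color $c$ that is late enough for both
memberships. Then $w_{>t}$ belongs to the left side of~\eqref{eq:guided}, and
hence to the right side. By~\eqref{eq:safe}, color $c$ never occurs after $t$,
a contradiction. As the chain is falling, the natural color of $w$ is $c$.
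\qed
\end{proof}

\paragraph{Example.}
It matters that~\eqref{eq:guided} refers to the actual states of the lower
levels. In our example, after a first letter satisfying $a$, the run can
disagree with the golden run on level~1. Say that it is in $(b_1,b_2)$ while
the golden state is $a_1$. The letter $\bar a\bar be$ now gives a step of
color~$1$. A level-2 strategy that was fitted in advance to the golden run of
level~1 moves to $a_2$. Following it, as the proof of \cite[Lemma~4]{EK24}
does, would lead to $(b_1,a_2)$, which has been pruned. The guided step stays
in $(b_1,b_2)$.

\section{Solving LTL Games Using the Product}\label{sec:games}

This section recalls the fixpoint formula of~\cite{EK24} and derives its
correctness from Lemma~\ref{lem:guided}.

\subsection*{The fixpoint formula and its correctness}

For $\Psi\subseteq\Sigma\times V$, the set $\EnfPre(\Psi)$ contains the
vertices $v$ such that for every $i$ there is an $o$ for which
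$\delta_G(v,i,o)$ is defined and $(i\cup o,\delta_G(v,i,o))\in\Psi$. For a
letter $x$ and $Y\subseteq V$, we write $x\land Y$ for $\{x\}\times Y$. Let
$\OP^c$ be $\bigwedge$ for even $c$ and $\bigvee$ for odd $c$. Each variable
$X^c$ is a vector $(X^c_q)_{q\in Q}$ of subsets of $V$, and the formula is
\begin{equation}\label{eq:fixpoint}
\begin{aligned}
  (W_q)_{q\in Q}&=\nu X^0.\,\mu X^1\ldots\sigma X^n.\
     \big(\EnfPre(\psi_q)\big)_{q\in Q},\quad\text{where}\\
  \psi_q&=\bigvee_{x\in\Sigma}
     \Big(x\land\OP^{\col(q,x)}_{r\in\Delta(q,x)}\,X^{\col(q,x)}_r\Big).
\end{aligned}
\end{equation}
The set $W_{q_0}$ is called $W_1$ in~\cite{EK24}.

\begin{theorem}[{\cite[Thm.~1]{EK24}}]\label{thm:main}
Let $G$ be a game with LTL objective $\Phi$, and let $(W_q)_{q\in Q}$ be given
by Equation~\ref{eq:fixpoint} for the optimized product of a COCOA for $\Phi$.
The system wins $G$ if and only if $v_0\in W_{q_0}$.
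\end{theorem}

\begin{proof}
View a vector of subsets of $V$ as a subset of $U=V\times Q$. Then
Equation~\ref{eq:fixpoint} has the form required by Fact~\ref{fact:fixpoint},
with
\[
  \varphi_{(v,q)}=\bigwedge_i\bigvee_o\ \OP^c_{r\in\Delta(q,i\cup o)}
  \big[(\delta_G(v,i,o),r)\in X^c\big],\qquad c=\col(q,i\cup o),
\]
where the disjunct for $o$ is $\FALSE$ if $\delta_G(v,i,o)$ is undefined. So a
round of the evaluation game is a round of $G$ followed by a step of the
product, and \emph{the step is chosen by the player who does not own its
color}.

Let $P$ be the system if $v_0\in W_{q_0}$ and the environment otherwise. It
suffices to show that $P$ wins $G$. By Fact~\ref{fact:fixpoint}, $P$ has a
winning strategy $\tau$ in the evaluation game from $(v_0,q_0)$. While playing
$G$, player $P$ maintains a play of the evaluation game with the same inputs
and outputs. It makes all its own choices according to $\tau$. Whenever the
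opponent would choose a step of the product, $P$ fills in a guided step, which
exists by Lemma~\ref{lem:guided}(a).

The maintained play follows $\tau$, so $P$ wins it. If it is finite, then it
ends in an undefined move, and both plays are won by the environment, which
must be $P$. If it is infinite, then $P$ owns its dominating color $c$. All
steps of color $c$ were therefore the opponent's to choose, so they are
guided. By Lemma~\ref{lem:guided}(b), $c$ is the natural color of the word
produced. This word satisfies $\Phi$ exactly if $c$ is even, that is, exactly
if $P$ is the system. In both cases $P$ wins the play of $G$.
\qed
\end{proof}

\subsection*{Remarks}

\paragraph{Other rows and other products.}
Suppose that the product reaches $q$ on a finite word $p$. If we put this run
in front of the maintained play, the proof shows that $W_q$ is the set of
vertices from which the system wins with objective
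$\{w\mid pw\models\Phi\}$. Moreover, the proof uses only two properties of
$\Delta(q,x)$: it contains the restricted successors, and its members satisfy
the conditions on levels in~\eqref{eq:delta}. The theorem hence also holds for
the reduced product of~\cite{EK24}, which allows just the restricted
successors, and for the naive product, which allows all tuples of successors.

\paragraph{The product is good-for-games.}
We did not need this statement \cite[Lemma~4]{EK24}, but it follows from
Lemma~\ref{lem:guided}. Let a player take a guided step whenever the choice is
its own, which requires no knowledge of future letters. If the opponent owns
the dominating color of the run, then this color is the natural color of the
word. So the player wins on every word whose natural color it owns.

\paragraph{The restrictions must cover.}
In our example, $a_2$ and $b_2$ are comparable given either state of level~1.
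So $\{a_2\}$ is always a set of incomparable states to which no state can be
added. If $g^2$ returned this set on all rejecting transitions, the product
would have the states $(a_1,a_2)$ and $(b_1,a_2)$. Consider the game with one
vertex and no inputs whose only move produces $a\bar b\bar e$. The system wins
it, as $e$ never holds. In the evaluation game, however, the environment moves
to $(b_1,a_2)$, after which all steps have color~$1$. The formula would give
the wrong answer.

\section{Conclusion}

We derived the correctness of the COCOA fixpoint formula from one property of
product runs: if the steps of the dominating color are guided, then this color
is the natural color of the word. The winner of the evaluation game never
chooses these steps, so it is free to assume that they are guided. The only
property of the pruning that enters the argument is that each discarded
successor is covered by a kept one. Any other restriction with this property
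can be used without a new proof.

\begin{thebibliography}{11}

\bibitem{AK22}
Abu Radi, B., Kupferman, O.: Minimization and canonization of GFG
transition-based automata. Log. Methods Comput. Sci. \textbf{18}(3),
16:1--16:33 (2022)

\bibitem{AN01}
Arnold, A., Niwi\'nski, D.: Rudiments of $\mu$-Calculus. Elsevier (2001)

\bibitem{BL19}
Boker, U., Lehtinen, K.: Good for games automata: From nondeterminism to
alternation. In: CONCUR (2019)

\bibitem{CLW26}
Casares, A., L\"oding, C., Walukiewicz, I.: Layered automata: A canonical
model for automata over infinite words. arXiv:2601.15940 (2026)

\bibitem{Ehl25}
Ehlers, R.: Rerailing automata. arXiv:2503.08438 (2025)

\bibitem{EK24}
Ehlers, R., Khalimov, A.: Fully generalized reactivity(1) synthesis. In:
TACAS, pp. 83--102 (2024). Statement numbers refer to the full version,
arXiv:2402.02979

\bibitem{ES22}
Ehlers, R., Schewe, S.: Natural colors of infinite words. In: FSTTCS (2022)

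\bibitem{EJ91}
Emerson, E.A., Jutla, C.S.: Tree automata, mu-calculus and determinacy. In:
FOCS (1991)

\bibitem{HP06}
Henzinger, T.A., Piterman, N.: Solving games without determinization. In: CSL
(2006)

\bibitem{PPS06}
Piterman, N., Pnueli, A., Sa'ar, Y.: Synthesis of reactive(1) designs. In:
VMCAI (2006)

\bibitem{PR89}
Pnueli, A., Rosner, R.: On the synthesis of a reactive module. In: POPL (1989)

\end{thebibliography}

\appendix
\section{The Textbook Proof of Fact~\ref{fact:fixpoint}}

Given $k\in\{0,\ldots,n+1\}$ and sets $X^0,\ldots,X^{k-1}$, let $Z_k$ be the
value of the fixpoint formula without its first $k$ fixpoint operators. Let
$H_k$ be the evaluation game in which the atoms of colors below $k$ are
replaced by their truth values. We show by downward induction on $k$ that the
system wins $H_k$ from $Z_k$ and the environment wins it from $U\setminus
Z_k$. The case $k=0$ is the claim. For $k=n+1$, no atoms remain, and the
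players just evaluate a Boolean formula.

Let $k\le n$ be even. Write $Z(Y)$ and $H(Y)$ for $Z_{k+1}$ and $H_{k+1}$ with
$X^k=Y$, so that $Z_k=\nu Y.Z(Y)$. From $Z_k=Z(Z_k)$, the system follows a
winning strategy for $H(Z_k)$. A round of color $k$ can then only end in
$Z_k$, and there the system starts afresh. If this happens infinitely often,
the dominating color is $k$. Otherwise the play eventually follows one winning
strategy for $H(Z_k)$. The system wins in both cases.

For the environment, let $Y_0=U$ and $Y_{j+1}=Z(Y_j)$. This sequence descends
to $Z_k$ in finitely many steps. By induction on $j$, the environment wins
$H_k$ from outside $Y_j$. Indeed, from outside $Y_{j+1}$ it follows a winning
strategy for $H(Y_j)$. Either no round has color $k$ and it wins, or the first
such round ends outside $Y_j$, from where it wins by induction.

For odd $k$, exchange the players and complement all sets.
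\qed

\end{document}
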